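\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thmlet}{Theorem}
\renewcommand{\thethmlet}{\Alph{thmlet}}
\newtheorem{corlet}[thmlet]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\nt}{\operatorname{int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\wt}{\widetilde}
\newcommand{\emb}{\overset{s}{\hookrightarrow}}
\newcommand{\cech}{c^{\mathrm{ECH}}}
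\newcommand{\inv}[1]{\langle #1\rangle}

\title{Stabilizing Symplectic Ball Packings by Arbitrary Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be any closed connected symplectic manifold. We prove that $\bigsqcup_{i=1}^k B^4(R_i)\times N$ embeds symplectically into $\nt B^4(R)\times N$ if and only if $\bigsqcup_{i=1}^k B^4(R_i)$ embeds symplectically into $\nt B^4(R)$. Siegel and Yao proved this when $N$ is a surface and asked whether it holds in general. We also remove the asphericity hypothesis from their stabilized two ball theorem. Together with the recent solution of the ball packing problem in dimensions at least six, this gives the same equivalence for balls of every dimension.

More generally, we obstruct packings by products $B^{2n}(R_i)\times N_i$ in which the $N_i$ differ from $N$. For four-dimensional balls and surfaces of arbitrary genera and areas we obtain a complete criterion, which answers a second question of Siegel and Yao. The proofs use (i) an h-principle, to isolate the curve classes of a blowup which project trivially to $N$, and (ii) the WDVV equation, to compute the invariants of these classes.
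\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and main results}

Write $B^{2n}(R)=\{z\in\C^n : \pi|z|^2\le R\}$, with its standard form $\omega_\std$, and write $\emb$ for a symplectic embedding. Products always carry the product form. The ball packing problem asks for which sizes there is an embedding
\begin{equation}\label{eq:plain}
\bigsqcup_{i=1}^k B^{2n}(R_i)\emb \nt B^{2n}(R).
\end{equation}
Volume forces $\sum_i R_i^n<R^n$, and Gromov's two ball theorem \cite{Gr85} forces $R_i+R_j<R$ for $i\neq j$. For $n=2$ every exceptional sphere in a blowup of $\CP^2$ gives a further inequality, and the resulting list is complete \cite{MP,Bi,LL}; see Theorem~\ref{thm:four}. For $n\ge 3$, Siegel and Yao \cite[Conj.~A]{SY} predicted that nothing further is needed. This was proved in a recent preprint.

\begin{theorem}[{\cite[Thm.~1.1]{OA}}]\label{thm:OA}
For $n\ge3$, an embedding \eqref{eq:plain} exists if and only if $\sum_iR_i^n<R^n$ and $R_i+R_j<R$ for all $i\ne j$.
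\end{theorem}

Siegel and Yao also found that the four-dimensional obstructions do survive in dimension six, provided that one multiplies by a closed surface.

\begin{theorem}[{\cite[Thm.~B]{SY}}]\label{thm:SY}
Let $\Sigma$ be a closed symplectic surface. Then $\bigsqcup_i B^4(R_i)\times\Sigma\emb\nt B^4(R)\times\Sigma$ if and only if $\bigsqcup_i B^4(R_i)\emb \nt B^4(R)$.
\end{theorem}

Their proof moves the images of the surfaces $\{0\}\times\Sigma$ to fibers $\{\mathrm{pt}\}\times\Sigma$ by a symplectic isotopy. If $\Sigma$ is replaced by a manifold $N$ of higher dimension, such an isotopy need not exist for any formal reason. They ask in \cite[\S1.2]{SY} whether the theorem nevertheless holds for every closed $N$, and they indicate in \cite[\S5.2]{SY} how to argue if an isotopy is assumed. Our main result is that no assumption is needed.

\begin{thmlet}\label{thm:main}
Let $N$ be a closed connected symplectic manifold of any dimension. There is a symplectic embedding $\bigsqcup_{i=1}^k B^4(R_i)\times N\emb\nt B^4(R)\times N$ if and only if there is a symplectic embedding $\bigsqcup_{i=1}^k B^4(R_i)\emb\nt B^4(R)$.
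\end{thmlet}

We deduce this from a statement in which the closed factors may differ. For a positive integer $\kappa$, let $\kappa\cdot B^{2n}(R)$ denote the disjoint union of $\kappa$ copies of $B^{2n}(R)$.

\begin{thmlet}\label{thm:sheets}
Let $n\ge2$, let $N,N_1,\dots,N_k$ be closed connected symplectic manifolds of the same dimension, and put $\kappa_i=\vol(N_i)/\vol(N)$. Suppose that there is a symplectic embedding
\begin{equation}\label{eq:packing}
\iota=\bigsqcup_{i=1}^k\iota_i:\ \bigsqcup_{i=1}^k B^{2n}(R_i)\times N_i\emb\nt B^{2n}(R)\times N .
\end{equation}
Then each $\kappa_i$ is a positive integer, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $n=2$, there is a symplectic embedding $\bigsqcup_{i=1}^k\kappa_i\cdot B^4(R_i)\emb\nt B^4(R)$.
\item For every $n\ge 2$ we have $\sum_i\kappa_iR_i^n<R^n$. Moreover $R_i+R_j<R$ whenever $i\neq j$, and $2R_i<R$ whenever $\kappa_i\ge2$.
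\end{enumerate}
\end{thmlet}

The case of (ii) in which $N_1=N_2=N$ is symplectically aspherical is the stabilized two ball theorem \cite[Thm.~C]{SY}. By Theorem~\ref{thm:OA}, (ii) implies that the conclusion of (i) also holds for balls of dimension at least six. For $n=1$ area is the only constraint. Hence the following corollary, which is our only use of Theorem~\ref{thm:OA}.

\begin{corlet}\label{cor:all}
For every $n\ge1$ and every closed connected symplectic manifold $N$, there is an embedding $\bigsqcup_i B^{2n}(R_i)\times N\emb\nt B^{2n}(R)\times N$ if and only if there is an embedding \eqref{eq:plain}.
\end{corlet}

\begin{remark}
Connectedness cannot be dropped. Five four-dimensional balls of sizes $0.49$, $0.39$, $0.39$, $0.39$, $0.39$ do not fit in $\nt B^4(1)$, because the conic through five points requires their sum to be less than $2$. However, two copies of this collection can be regrouped as $(0.49,0.49,0.39,0.39)$ and six balls of size $0.39$, and each group fits \cite{MP}. So the stabilized packing exists for $N=N_0\sqcup N_0$.
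\end{remark}

\subsubsection*{Other stabilized embedding problems}

Let $\Sigma_g(L)$ be the closed symplectic surface of genus $g$ and area $L$. The other question in \cite[\S1.2]{SY} concerns packings in which each ball is multiplied by its own surface. Here Theorem~\ref{thm:sheets} is sharp.

\begin{thmlet}\label{thm:surfaces}
There is a symplectic embedding
\[
\bigsqcup_{i=1}^kB^4(R_i)\times\Sigma_{g_i}(L_i)\emb\nt B^4(R)\times\Sigma_g(L)
\]
if and only if both of the following hold:
\begin{itemize}
\item each $\kappa_i=L_i/L$ is an integer, and $g_i-1=\kappa_i(g-1)$;
\item there is a symplectic embedding $\bigsqcup_{i=1}^k\kappa_i\cdot B^4(R_i)\emb\nt B^4(R)$.
\end{itemize}
\end{thmlet}

For example, $B^4(a)\times\Sigma_1(5L)$ embeds into $\nt B^4(1)\times\Sigma_1(L)$ exactly when $a<2/5$. On the other hand, for $\kappa\ge2$ no product $B^4(a)\times S^2(\kappa L)$ embeds into $B^4(R)\times S^2(L)$. This corrects an example in \cite[\S1.2]{SY}: the symplectic spheres of degree $\kappa$ constructed there have normal Chern number $2\kappa-2$, so their neighborhoods are not products.

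As in \cite{SY}, the result for balls carries over to toric domains. We use the terms concave and convex in the sense of \cite{CG}.

\begin{corlet}\label{cor:toric}
Let $X_{\Omega_1}$ be a concave and $X_{\Omega_2}$ a convex four-dimensional toric domain, and let $N$ be a closed connected symplectic manifold. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\nt X_{\Omega_1}\times N\emb\nt X_{\Omega_2}\times N$;
\item $\nt X_{\Omega_1}\emb\nt X_{\Omega_2}$;
\item $\cech_l(X_{\Omega_1})\le\cech_l(X_{\Omega_2})$ for all $l\geq 1$.
\end{enumerate}
\end{corlet}

In particular, the ellipsoid embedding function of McDuff and Schlenk \cite{MSch} is unchanged by multiplication with any such $N$. Multiplication with Euclidean space does change it; that function was determined by McDuff and Siegel \cite{MSi}.

\subsection{Open problems}

We do not settle the following two questions.

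\begin{question}
Does Theorem~\ref{thm:surfaces} hold for balls of dimension at least six?
\end{question}

Necessity follows from Theorem~\ref{thm:sheets}(ii) and Lemma~\ref{lem:degree}. Our construction would give sufficiency if one could always choose a packing in which equal balls are cyclically permuted by a Hamiltonian isotopy.

\begin{question}
For which other symplectic manifolds $U$ and $V$ does $U\times N\emb V\times N$ imply $U\emb V$? Is this so when $U$ is a union of balls and $V=\CP^2$?
\end{question}

\subsection{Sketch of proof of main theorem}

We keep the framework of \cite{MP,SY}. The target is compactified to $\CP^n\times N$ and blown up along the \emph{cores} $\iota_i(\{0\}\times N_i)$. A nonzero Gromov--Witten invariant of the blowup $\wt X$ then gives an inequality between the sizes (\S\ref{sec:blowup}). Unlike \cite{SY}, we do not try to identify $\wt X$ with a product. There are three steps.

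\begin{itemize}
\item Although the cores may not be isotopic to fibers, Gromov's h-principle moves them into $B^{2n}(\varepsilon)\times N$ for any $\varepsilon>0$. We can then shrink $\CP^n$. It follows that a class with a nonzero invariant either is \emph{vertical}, meaning that it projects to zero in $H_2(N;\R)$, or has projection of positive area (\S\ref{sec:h}).
\item Consequently the WDVV equation for a vertical class involves only vertical classes. After inserting the point class of $N$, it becomes an equation on a small ring which remembers only $n$ and the degrees $\kappa_i$ (\S\ref{sec:vertical}).
\item For $n=2$ this equation gives a weighted form of the recursion of G\"ottsche and Pandharipande \cite{GP}. The initial values can be computed with no knowledge of the cores. So the vertical invariants are those of $\CP^2$ blown up at $\sum\kappa_i$ points (\S\ref{sec:proof}).
\end{itemize}

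The toric corollary is proved in \S\ref{sec:toric}, and the embeddings of Theorem~\ref{thm:surfaces} are constructed in \S\ref{sec:surfaces}. In \S\ref{sec:two} a short WDVV computation, in the spirit of \cite{Ga}, gives the two ball inequalities.

Since $N$ is arbitrary, we need genus zero Gromov--Witten invariants of general closed symplectic manifolds. We use only the standard properties listed in \S\ref{sec:GW}. In particular we do not use the degeneration formula, through which blowups along submanifolds are studied in \cite{Hu,HLR}.

\section{Blowing up along the cores}\label{sec:blowup}

In \S\S\ref{sec:blowup}--\ref{sec:vertical} we fix an embedding \eqref{eq:packing}, with $n\ge2$ and $\dim N=2q$. The case $q=0$ is allowed. Put $Y=\bigsqcup_iN_i$, let $j:Y\to\nt B^{2n}(R)\times N$ be the embedding of the cores, and let $f_i:N_i\to N$ be the projection of the $i$th core.

\begin{lemma}\label{lem:degree}
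The degree of $f_i$ is $\kappa_i$, which is therefore a positive integer. Moreover $f_i^*c_1(N)=c_1(N_i)$ and $\sum_i\kappa_iR_i^n<R^n$.
\end{lemma}

\begin{proof}
As $\omega_\std$ is exact, $f_i^*[\omega_N]=[\omega_{N_i}]$. Taking $q$th powers gives the degree. The derivative of $\iota_i$ identifies the symplectic bundles $\C^n\oplus TN_i$ and $\C^n\oplus f_i^*TN$, which gives the Chern class. The inequality compares volumes, and it is strict because the image of $\iota$ is compact.
\end{proof}

\subsection{The blowup and its homology}

Let $\omega_\FS$ give area one to a line in $\CP^n$. Identify $\nt B^{2n}(R)$ with the complement of a hyperplane $H$ in $(\CP^n,R\omega_\FS)$, and put
\[
X=\CP^n\times N,\qquad \Omega=R\omega_\FS+\omega_N .
\]
Extend the $\iota_i$ to disjoint symplectic embeddings of $B^{2n}(R_i')\times N_i$ into $X\setminus(H\times N)$, for some $R_i'>R_i$. Let $\pi:\wt X\to X$ be obtained by replacing the ball factor of each of these regions by its complex blowup at the origin. The exceptional divisors are $D_i=\CP^{n-1}\times N_i$.

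Choose an $\Omega$-compatible almost complex structure on $X$ which is a product on each $B^{2n}(R_i')\times N_i$ and near $H\times N$, with the standard structure on the first factor. It lifts to a structure $J$ on $\wt X$ for which $\pi$ is holomorphic.

For $0<r<\rho$, the blowup of $\nt B^{2n}(\rho)$ carries a K\"ahler form which equals $\omega_\std$ outside a compact set and gives area $r$ to the lines in the exceptional divisor (see \cite{MP} or \cite[\S7.1]{MS1}). Given weights $0<r_i<R_i'$, we insert such forms in the ball factors and obtain a symplectic form on $\wt X$, which we call \emph{standard}. Standard forms are compatible with $J$. They form a convex set, so they are all deformation equivalent.

Let $h,x\in H^2(\wt X;\R)$ be the pullbacks of $[\omega_\FS]$ and $[\omega_N]$, and let $e_i$ be Poincar\'e dual to $D_i$. A standard form has class $Rh+x-\sum_ir_ie_i$.

We take integral homology modulo torsion throughout. A class $\beta\in H_2(\wt X)$ is determined by
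\[
d=h(\beta),\qquad m_i=e_i(\beta),\qquad\text{and its projection }\beta_N\in H_2(N;\R).
\]
We call $d$ the \emph{degree} of $\beta$, and we call $\beta$ \emph{vertical} if $\beta_N=0$. Let $A$ be the class of a line in $H\times\{\mathrm{pt}\}$ and $E_i$ the class of a line in $\CP^{n-1}\times\{\mathrm{pt}\}\subset D_i$. The vertical classes form the lattice
\[
\Lambda=\Big\{dA-\sum_im_iE_i\ :\ d,m_i\in\Z\Big\}.
\]
Since $c_1(\wt X)=\pi^*c_1(X)-(n-1)\sum_ie_i$, we have
\begin{equation}\label{eq:c1}
c_1(\beta)=(n+1)d-(n-1)\sum_im_i\qquad(\beta\in\Lambda).
\end{equation}

\subsection{Gromov--Witten invariants}\label{sec:GW}

Let $(M,\omega)$ be a closed symplectic manifold. We use only real cohomology of even degree, and write $|a|$ for half the degree of $a$. For $\beta\in H_2(M)$ and $r\ge3$ there are symmetric multilinear genus zero invariants $\GW_\beta(a_1,\dots,a_r)$ with the following properties. See \cite{KM} for the axioms, \cite{FO,LT} for the construction, and \cite{HS,Hi} for a treatment by global Kuranishi charts.

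\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The invariants do not change under deformations of $\omega$.
\item\label{G2} $\GW_\beta(a_1,\dots,a_r)=0$ unless $\sum|a_s|=\frac12\dim M-3+c_1(\beta)+r$.
\item\label{G3} $\GW_0(a,b,c)=\int_Mabc$, and $\GW_0$ vanishes for $r>3$. For $\beta\ne0$ we have $\GW_\beta(1,\dots)=0$, and the divisor axiom $\GW_\beta(\delta,a_1,\dots,a_r)=\delta(\beta)\GW_\beta(a_1,\dots,a_r)$ holds for $|\delta|=1$. As usual, the divisor axiom extends the invariants with $\beta\neq0$ to $r<3$.
\item\label{G4} (WDVV) Fix $\beta$, classes $a_1,\dots,a_r$ with $r\ge0$, and dual bases $T_\mu,T^\mu$. Put
\[
F(a,b\,|\,c,c')=\sum_{\substack{\beta_1+\beta_2=\beta\\ S\sqcup S'=\{1,\dots,r\}}}\sum_\mu\GW_{\beta_1}(a,b,a_S,T_\mu)\,\GW_{\beta_2}(T^\mu,c,c',a_{S'}).
\]
Then $F(a,b\,|\,c,c')=F(a,c\,|\,b,c')$.
\item\label{G5} Fix a compatible almost complex structure and closed forms $\alpha_s$ representing the $a_s$. Let $\mathcal K$ be the set of stable maps of class $\beta$ whose $s$th marked point lies in $\operatorname{supp}\alpha_s$ for every $s$. If $\mathcal K$ is contained in the manifold $\mathcal M^{\mathrm{reg}}$ of regular simple maps with smooth domain, then $\GW_\beta(a_1,\dots,a_r)=\int_{\mathcal M^{\mathrm{reg}}}\bigwedge_s\operatorname{ev}_s^*\alpha_s$. In particular the invariant vanishes if $\mathcal K$ is empty.
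\end{enumerate}

Property \ref{G5} says that the virtual fundamental class is the ordinary one where the moduli space is regular. Call $\beta$ \emph{effective} if $\GW_\beta$ is not identically zero. By \ref{G5}, a nonzero effective class has positive area. By Gromov compactness, only finitely many effective classes have area below a given bound. Taking the standard form with weights $r_i=R_i$, we find that
\begin{equation}\label{eq:area}
\sum_im_iR_i<dR\qquad\text{for every nonzero effective }\beta\in\Lambda .
\end{equation}

\subsection{Deforming the cores}

\begin{lemma}\label{lem:deform}
Let $\Omega_t$ be a path of symplectic forms on $X$ and $j_t:Y\to X$ a path of embeddings, $t\in[0,1]$, with $(\Omega_0,j_0)=(\Omega,j)$. Suppose that every $j_t^*\Omega_t$ is nondegenerate. Then $[\Omega_1](\pi_*\beta)\ge0$ for every effective $\beta\in H_2(\wt X)$.
\end{lemma}

\begin{proof}
The symplectic normal bundles of the $j_t$ form a bundle over $Y\times[0,1]$. So the trivialization given by $\iota$ at $t=0$ extends to all $t$. Choose a family of tubular neighborhoods which induces these trivializations and starts with $\iota$. Moser's argument with parameters, in which the correction is trivial at $t=0$, gives $\delta>0$ and a smooth family of symplectic embeddings
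\[
\iota^t:\big(B^{2n}(\delta)\times Y,\ \omega_\std+j_t^*\Omega_t\big)\to(X,\Omega_t)
\]
such that $\iota^0$ is the restriction of $\iota$.

Given $0<r<\delta$, blow up along each $\iota^t$, using one fixed K\"ahler form of weight $r$ in the ball factor. This produces a smooth bundle of symplectic manifolds over $[0,1]$, with a blowdown map to $X\times[0,1]$. Its fiber over $0$ is $\wt X$ with a standard form. Transporting $\beta$ to the fiber over $1$ changes neither its image in $H_2(X)$ nor its intersection numbers $m_i$ with the exceptional divisors. By \ref{G1} the transported class is effective, so $[\Omega_1](\pi_*\beta)-r\sum_im_i\ge0$. Now let $r\to0$.
\end{proof}

\section{An h-principle and vertical classes}\label{sec:h}

Let $(Y,\sigma)$ and $(W,\omega)$ be symplectic manifolds. A \emph{formal symplectic embedding} is a smooth embedding $g:Y\to W$ with $g^*[\omega]=[\sigma]$, together with a homotopy of fiberwise injective bundle maps $TY\to TW$ covering $g$, from $dg$ to a map which pulls back $\omega$ to $\sigma$.

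\begin{theorem}[{Gromov \cite[\S3.4.2]{Gr86}; see \cite[\S12.1]{EM}, \cite[\S4.1]{SY}}]\label{thm:h}
Suppose that $Y$ is closed and $\dim Y\le\dim W-4$. Then the inclusion of the embeddings $g$ with $g^*\omega=\sigma$ into the space of formal symplectic embeddings is a bijection on path components.
\end{theorem}

We apply this in a situation where the formal problem is always solvable.

\begin{lemma}\label{lem:shrink}
Let $\omega'$ be a symplectic form on $N$, and put $W_\rho=(\nt B^{2n}(\rho)\times N,\ \omega_\std+\omega')$. Let $(Y,\sigma)$ be closed with $\dim Y=\dim N$, and let $0<\varepsilon<R$. Every symplectic embedding $g:Y\to W_R$ is isotopic through symplectic embeddings to one with image in $W_\varepsilon$.
\end{lemma}

\begin{proof}
Write $g=(u,f)$, where $u$ takes values in $\C^n$. For $0<\lambda\le1$, the map $g_\lambda=(\lambda u,f)$ is a smooth embedding into $W_R$ satisfying the cohomological condition. Using the trivialization of $T\C^n$, regard $(\mu\,du,df)$, for $\mu\in[\lambda,1]$, as a bundle map covering $g_\lambda$. It is injective, it equals $dg_\lambda$ for $\mu=\lambda$, and it preserves the forms for $\mu=1$. We thus have a path of formal symplectic embeddings, parametrized by $\lambda$, which starts at $g$ and lies in $W_\varepsilon$ for small $\lambda$.

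The codimension is $2n\ge4$. By Theorem~\ref{thm:h} for $W_\varepsilon$, this path can be continued to a symplectic embedding $g':Y\to W_\varepsilon$. By Theorem~\ref{thm:h} for $W_R$, the embeddings $g$ and $g'$ are joined by a path of symplectic embeddings.
\end{proof}

\begin{proposition}\label{prop:face}
If $\beta\in H_2(\wt X)$ is effective, then either $x(\beta)>0$ or $\beta$ is vertical. Consequently, if a sum of two effective classes is vertical, then both are vertical.
\end{proposition}

\begin{proof}
Let $\eta$ be a closed two-form on $N$, so small that $\omega_N+t\eta$ and $j^*(\Omega+t\eta)$ are nondegenerate for all $t\in[0,1]$. Put $\omega'=\omega_N+\eta$ and fix $0<\varepsilon<R$. We deform the pair $(\Omega,j)$ in three stages.

First keep $j$ fixed and change $\Omega$ linearly to $R\omega_\FS+\omega'$. Next keep this form fixed and use Lemma~\ref{lem:shrink}, with $\sigma=j^*(\Omega+\eta)$, to move $j$ to an embedding $j'$ with image in $\nt B^{2n}(\varepsilon)\times N$. Finally, let $\varphi_\rho:\nt B^{2n}(\rho)\to(\CP^n,\rho\,\omega_\FS)$ be the standard embedding, and follow the pairs
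\[
\big(\rho\,\omega_\FS+\omega',\ (\varphi_\rho\times\mathrm{id})\circ j'\big)
\]
as $\rho$ decreases from $R$ to $\varepsilon$.

Lemma~\ref{lem:deform} gives $\varepsilon d+[\omega'](\beta_N)\ge0$. Letting $\varepsilon\to0$, we obtain $x(\beta)+[\eta](\beta_N)\ge0$. The classes $[\eta]$ allowed here fill a neighborhood of zero in $H^2(N;\R)$. Hence $x(\beta)>0$ unless $\beta_N=0$.
\end{proof}

\section{Vertical Gromov--Witten invariants}\label{sec:vertical}

\subsection{Reduction along $N$}

Let $\nu=x^q/\int_N\omega_N^q$ be the pullback to $\wt X$ of the point class of $N$. Put
\[
Q=H^{\mathrm{even}}(\wt X;\R)/\{a:\nu a=0\},\qquad (a,b)=\int_{\wt X}\nu ab .
\]
By Poincar\'e duality this pairing is nondegenerate on the ring $Q$. Write $p=h^n$ and $\zeta_i=-e_i$. Then $\zeta_i$ restricts to the hyperplane class on $D_i=\CP^{n-1}\times N_i$, and $\zeta_i(E_i)=1$.

\begin{lemma}\label{lem:Q}
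The ring $Q$ has basis $h^s$ $(0\le s\le n)$ and $\zeta_i^s$ $(1\le i\le k,\ 1\le s\le n-1)$. We have $(1,p)=1$ and
\[
h^{n+1}=0,\qquad h\zeta_i=0,\qquad\zeta_i\zeta_j=0\ \ (i\ne j),\qquad\zeta_i^n=-\kappa_ip .
\]
\end{lemma}

\begin{proof}
The cohomology of $\wt X$ is spanned by the classes $h^sb$ with $b\in H^*(N)$, and the pushforwards from $D_i$ of the classes $\zeta_i^{s-1}c$ with $c\in H^*(N_i)$ and $1\le s\le n-1$. By Lemma~\ref{lem:degree}, the restriction of $\nu$ to $D_i$ is $\kappa_i$ times the point class of $N_i$. So multiplication by $\nu$ kills the generators in which $b$ or $c$ has positive degree, and the listed elements span $Q$.

The divisors $H\times N,D_1,\dots,D_k$ are pairwise disjoint, and $\int\nu\zeta_i^n=-\int_{D_i}\nu\zeta_i^{n-1}=-\kappa_i$. This gives the relations. The Gram matrix of the listed elements is then nonsingular, so they are independent.
\end{proof}

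Thus $Q$, $\Lambda$ and the function \eqref{eq:c1} depend only on $n$ and $\kappa=(\kappa_1,\dots,\kappa_k)$.

\begin{definition}
A \emph{system of type $\kappa$} is a family of symmetric multilinear maps $\inv{a_1,\dots,a_r}_\beta$ on $Q$, for $\beta\in\Lambda$ and $r\ge3$, which satisfies \ref{G2}--\ref{G4} with finite sums in \ref{G4}. Here $\frac12\dim M$ is replaced by $n$, the intersection pairing is replaced by $(\cdot,\cdot)$, and $c_1$ is given by \eqref{eq:c1}.
\end{definition}

\begin{proposition}\label{prop:system}
The formula $\inv{a_1,\dots,a_r}_\beta=\GW_\beta(\nu a_1,a_2,\dots,a_r)$ defines a system of type $\kappa$.
\end{proposition}

\begin{proof}
Fix $\beta\in\Lambda$. By Proposition~\ref{prop:face}, only vertical $\beta_1$ and $\beta_2$ contribute to \ref{G4}. Consider $F(x,a\,|\,b,c)$. Since $x$ vanishes on $\Lambda$, the divisor axiom removes all terms except those with $\beta_1=0$ and $S=\emptyset$. So the equation $F(x,a\,|\,b,c)=F(x,b\,|\,a,c)$ reads
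\[
\GW_\beta(xa,b,c,a_1,\dots,a_r)=\GW_\beta(a,xb,c,a_1,\dots,a_r).
\]
(This is a case of the divisor relation of \cite{LP}.) Hence $\nu$, which is a multiple of a power of $x$, can be moved from any insertion to any other. It follows that the brackets are symmetric and descend to $Q$. Properties \ref{G2} and \ref{G3} are inherited from $\wt X$, as $|\nu|=q$.

For \ref{G4}, put $y=\sum_\mu\GW_{\beta_1}(a,b,a_S,T_\mu)T^\mu\in H^{\mathrm{even}}(\wt X)$. For every $z$ we have
\[
(y,z)=\GW_{\beta_1}(a,b,a_S,\nu z)=\inv{a,b,a_S,z}_{\beta_1}.
\]
So the image of $y$ in $Q$ is $\sum_\mu\inv{a,b,a_S,t_\mu}_{\beta_1}t^\mu$, where $t_\mu,t^\mu$ are dual bases of $Q$. Also $\GW_{\beta_2}(y,c,\nu c',a_{S'})=\inv{y,c,c',a_{S'}}_{\beta_2}$. Therefore the equation $F(a,b\,|\,c,\nu c')=F(a,c\,|\,b,\nu c')$ on $\wt X$ is exactly \ref{G4} for the brackets.
\end{proof}

\subsection{Initial values}

The following invariants count curves which lie in the exceptional divisors or in $H\times N$. This is why they do not depend on the position of the cores.

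\begin{proposition}\label{prop:initial}
The system of Proposition~\ref{prop:system} has the following properties.
\begin{enumerate}[label=(\alph*)]
\item All brackets of negative degree vanish.
\item Let $\beta\ne0$ have degree zero, and take the insertions from the basis of Lemma~\ref{lem:Q}. The bracket vanishes unless, for some $i$, the class $\beta$ is a positive multiple of $E_i$ and every insertion is a positive power of $\zeta_i$.
\item $\inv{\zeta_i^{n-1},\zeta_i^{n-1},\zeta_i}_{E_i}=\kappa_i$.
\item $\inv{p,p,h}_A=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply \ref{G5} with the structure $J$.

(a) A $J$-sphere inside $H\times N$ projects holomorphically to $\CP^n$, so it has nonnegative degree. Any other $J$-sphere meets $H\times N$ in isolated points of positive index, since local equations for $H$ are $J$-holomorphic there. So all $J$-spheres have nonnegative degree.

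(b) A stable map of class $\beta$ projects under $\pi$ to a holomorphic map of $\Omega$-area zero, which is constant. It therefore lies in some $\CP^{n-1}\times\{y\}\subset D_i$, and $\beta$ is a positive multiple of $E_i$. The class $h$, and each $\zeta_j$ with $j\ne i$, is represented by a form which vanishes near $D_i$. The insertion $1$ is excluded by \ref{G3}.

(c) As in (b), the nonconstant component of a stable map of class $E_i$ is a line in some $\CP^{n-1}\times\{y\}$. Its linearized operator is the Dolbeault operator of
\[
\mathcal O(2)\oplus\mathcal O(1)^{n-2}\oplus\mathcal O(-1)\oplus\mathcal O^q,
\]
so it is regular. Choose two points of $\CP^{n-1}$ and a hyperplane missing both. Represent the insertions by forms which, near $D_i$, are pulled back from Thom forms of these three subsets with disjoint supports. Then every map in $\mathcal K$ has smooth domain. The integral in \ref{G5} is the number of lines through the two points, namely one, multiplied by $\int_{N_i}f_i^*\nu=\kappa_i$.

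(d) Choose distinct points $z_1,z_2\in H$ and a point $y\in N$. Let $H'$ be a hyperplane close to $H$ which contains neither $z_1$ nor $z_2$. The classes $\nu p$, $p$ and $h$ are dual to $\{(z_1,y)\}$, $\{z_2\}\times N$ and $H'\times N$ respectively. Consider a stable map of class $A$ which satisfies these three constraints.

By the proof of (a), one component $u$ has degree one and the others have degree zero. A component of degree zero is either disjoint from $H\times N$ or contained in $\{z\}\times N$ for some $z\in H$. So a connected union of such components which meets $H\times N$ lies in a single $\{z\}\times N$. It follows that $u$ meets both $\{z_1\}\times N$ and $\{z_2\}\times N$. Having degree one, $u$ must lie in $H\times N$, and it projects onto the line $\ell$ through $z_1$ and $z_2$.

The area of $u$ is then $R$ plus the area of its projection to $N$, while the area of the whole stable map is $R$. So this projection and all the other components are constant. The three marked points have distinct images, so there are no constant components. Hence the only solution is $\ell\times\{y\}$. It is regular and the constraints are transverse there. Its sign is positive because all the linearized data are complex linear. Now represent the constraints by Thom forms with small supports. By Gromov compactness $\mathcal K$ lies in a small neighborhood of this solution, and \ref{G5} gives (d).
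\end{proof}

\section{Proof of main theorem}\label{sec:proof}

In this section $n=2$.

\subsection{Review of ball packings in dimension four}

Let $Z$ be the blowup of $\CP^2$ at $K$ points. A class in $H_2(Z)$ is \emph{exceptional} if it is represented by a symplectically embedded sphere of self-intersection $-1$.

\begin{theorem}[{\cite{MP,Bi,LL}; see \cite[\S1.2]{MSch}}]\label{thm:four}
There is an embedding $\bigsqcup_{s=1}^KB^4(a_s)\emb\nt B^4(R)$ if and only if $\sum_s a_s^2<R^2$ and $\sum_s m_sa_s<dR$ for every exceptional class $dA-\sum_s m_sE_s$.
\end{theorem}

For $Z$ we may use the classical Gromov--Witten invariants of \cite[Ch.~7]{MS2}, which have the properties of \S\ref{sec:GW}. For $\gamma\in H_2(Z)$ with $c_1(\gamma)\geq1$, let $I^Z_\gamma$ be the invariant with $c_1(\gamma)-1$ point insertions. We need two standard facts:
\begin{equation}\label{eq:positive}
I^Z_\gamma\ge0\ \text{ for all }\gamma,\qquad I^Z_\gamma=1\ \text{ for exceptional }\gamma .
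\end{equation}
Indeed, for generic data $I^Z_\gamma$ is a signed count of simple immersed spheres. The normal operator of such a sphere, restricted to sections vanishing at the constrained points, is a real linear Cauchy--Riemann operator on a line bundle of degree $-1$. Every such operator is invertible \cite{HLS}, so every sign is positive. An exceptional class has exactly one representative for generic data \cite{MP}.

\subsection{The recursion}

For $n=2$ the ring $Q$ has basis $1,h,e_1,\dots,e_k,p$, with $h^2=p$ and $e_i^2=-\kappa_ip$. The basis dual to $h,e_i$ is $h,-e_i/\kappa_i$. For $\beta,\beta'\in\Lambda$ put
\[
\beta\cdot\beta'=dd'-\sum_i\frac{m_im_i'}{\kappa_i},\qquad l(\beta)=3d-\sum_im_i-1 .
\]
By \ref{G2} and \ref{G3}, a system of type $\kappa$ is determined by the numbers
\[
I_\beta=\inv{p,\dots,p}_\beta\qquad(\beta\ne0,\ \ l(\beta)\text{ insertions}),
\]
where $I_\beta=0$ if $l(\beta)<0$. Call the system \emph{normalized} if $I_A=1$, if $I_{E_i}=\kappa_i$ for all $i$, and if $I_\beta=0$ for all other nonzero $\beta$ with $d\le0$. By Proposition~\ref{prop:initial}, the system of $\wt X$ is normalized. (For $b\geq2$ the number $I_{bE_i}$ has an insertion $p$, so it vanishes by part (b).)

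For $\kappa=(1,\dots,1)$ the following argument is that of \cite{GP}.

\begin{lemma}\label{lem:unique}
There is at most one normalized system of type $\kappa$. In such a system, $I_\beta=0$ whenever $d=1$ and some $m_i$ is negative.
\end{lemma}

\begin{proof}
Fix $\beta$ with $d\ge1$ and $l=l(\beta)\ge0$. Below, $\sum'$ denotes a sum over pairs $\beta_1,\beta_2$ of degrees $d_1,d_2>0$. We write $l_1=l(\beta_1)$, $m_i'=e_i(\beta_1)$ and $m_i''=e_i(\beta_2)$.

If $l\ge3$, the equation $F(h,h\,|\,p,p)=F(h,p\,|\,h,p)$ for the class $\beta$, with $l-3$ further insertions $p$, gives
\begin{equation}\label{eq:R1}
I_\beta=\sideset{}{'}\sum_{\beta_1+\beta_2=\beta}(\beta_1\cdot\beta_2)\,I_{\beta_1}I_{\beta_2}\left[d_1d_2\binom{l-3}{l_1-1}-d_1^2\binom{l-3}{l_1}\right].
\end{equation}
The left side is the term $\beta_1=0$ of $F(h,h\,|\,p,p)$. Nonzero classes of degree zero do not contribute, since every factor contains an insertion $h$ or $p$.

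Next consider $F(h,h\,|\,e_i,e_i)=F(h,e_i\,|\,h,e_i)$ for the class $\beta+E_i$, with $l$ further insertions $p$. On the left side, the term $\beta_1=0$ contributes $(m_i-1)^2I_{\beta+E_i}$, and the term $\beta_2=0$ contributes $-\kappa_id^2I_{\beta+E_i}$. The only other term with a factor of degree zero has $(\beta_1,\beta_2)=(\beta,E_i)$, and it contributes
\[
d^2(\beta\cdot E_i)I_\beta I_{E_i}=d^2m_iI_\beta .
\]
On the right side only positive degrees contribute. Therefore
\begin{equation}\label{eq:R2}
\begin{split}
d^2m_iI_\beta={}&\big(\kappa_id^2-(m_i-1)^2\big)I_{\beta+E_i}\\
&+\sideset{}{'}\sum_{\beta_1+\beta_2=\beta+E_i}(\beta_1\cdot\beta_2)\,I_{\beta_1}I_{\beta_2}\big(d_1d_2m_i'm_i''-d_1^2(m_i'')^2\big)\binom{l}{l_1}.
\end{split}
\end{equation}

We argue by induction on $d$. The sums $\sum'$ involve only smaller degrees, so \eqref{eq:R1} determines $I_\beta$ when $l\ge3$. If $l\le2$, then either $\beta=A$ or some $m_i$ is nonzero. In the latter case \eqref{eq:R2} expresses $I_\beta$ through $I_{\beta+E_i}$ and smaller degrees. Since $l(\beta+E_i)=l+1$, this determines $I_\beta$ successively for $l=2,1,0$.

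For $d=1$ both sums are empty. If $m_i<0$, repeated use of \eqref{eq:R2} shows that $I_\beta$ is a multiple of $I_{\beta+3E_i}$, which is zero by \eqref{eq:R1}.
\end{proof}

\subsection{Proof of main theorem}

Take $K=\sum_i\kappa_i$, and index the exceptional curves of $Z$ as $E_{i,s}$ with $1\le s\le\kappa_i$. Define $\rho:H_2(Z)\to\Lambda$ by $\rho(A)=A$ and $\rho(E_{i,s})=E_i$.

\begin{proposition}\label{prop:compare}
The vertical invariants of $\wt X$ are given by $I_\beta=\sum_{\rho(\gamma)=\beta}I^Z_\gamma$.
\end{proposition}

\begin{proof}
The manifold $Z$ is the blowup of \S\ref{sec:blowup} for a packing by $K$ small balls, with $N$ a point. So its invariants form a normalized system of type $(1,\dots,1)$. By Lemma~\ref{lem:unique} they are invariant under the group $G$ which permutes the indices $s$ for each $i$. The assignment $e_i\mapsto\sum_se_{i,s}$ identifies $Q$, with its product and pairing, with $H^*(Z;\R)^G$. For $a_1,\dots,a_r\in Q$ put
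\[
\inv{a_1,\dots,a_r}'_\beta=\sum_{\rho(\gamma)=\beta}\GW^Z_\gamma(a_1,\dots,a_r).
\]
We claim that this is a normalized system of type $\kappa$. The proposition then follows from Lemma~\ref{lem:unique}.

If the $K$ balls have equal sizes, the area of $\gamma$ depends only on $\rho(\gamma)$. Hence these sums and the sums in \ref{G4} are finite, and only $\gamma=0$ contributes to $\beta=0$. The values on $\gamma$ of $c_1$, $h$ and $e_i$ equal their values on $\rho(\gamma)$, which gives \ref{G2} and \ref{G3}. For $a,b,a_S$ in $Q$, the class
\[
\sum_{\rho(\gamma)=\beta_1}\sum_\mu\GW^Z_\gamma(a,b,a_S,T_\mu)\,T^\mu
\]
is $G$-invariant. It therefore lies in $Q$, and it equals $\sum_\mu\inv{a,b,a_S,t_\mu}'_{\beta_1}t^\mu$ for dual bases of $Q$. So \ref{G4} follows by summing the WDVV equations of $Z$ over a fiber of $\rho$.

In degree at most zero the only contributions come from the classes $E_{i,s}$, and $\kappa_i$ of these lie over $E_i$. Finally, a class $\gamma\ne A$ with $\rho(\gamma)=A$ has degree one and a negative multiplicity, so $I^Z_\gamma=0$ by Lemma~\ref{lem:unique}. This proves the claim.
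\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sheets}(i)]
We check the conditions of Theorem~\ref{thm:four} for the sizes $a_{i,s}=R_i$. The volume condition is in Lemma~\ref{lem:degree}. Let $\gamma=dA-\sum m_{i,s}E_{i,s}$ be exceptional. By Proposition~\ref{prop:compare} and \eqref{eq:positive}, we have $I_{\rho(\gamma)}\ge I^Z_\gamma=1$. So $\rho(\gamma)$ is a nonzero effective class in $\wt X$, and \eqref{eq:area} gives $\sum_{i,s}m_{i,s}R_i<dR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A four-dimensional packing can be multiplied by the identity of $N$. The converse is Theorem~\ref{thm:sheets}(i) with $N_i=N$ for all $i$.
\end{proof}

\section{Stabilized embeddings for toric domains}\label{sec:toric}

We follow the reduction in \cite[\S6]{SY}, which uses nothing special about surfaces. Let $\Omega$ be a rational concave region with weights $(a_i)$, and let $\Omega'$ be a rational convex region with weights $(b;b_j)$. By \cite[\S2]{CG} there are embeddings
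\begin{equation}\label{eq:weights}
\bigsqcup_i\nt B^4(a_i)\emb\nt X_\Omega,\qquad\nt X_{\Omega'}\sqcup\bigsqcup_j\nt B^4(b_j)\emb\nt B^4(b).
\end{equation}
By \cite{CCFHR} and \cite[Appendix~A]{CG},
\begin{equation}\label{eq:ech}
\begin{split}
\cech_l(X_\Omega)&=\cech_l\Big(\bigsqcup_iB^4(a_i)\Big),\\
\cech_l(X_{\Omega'})&=\inf_{l'\ge0}\Big\{\cech_{l+l'}(B^4(b))-\cech_{l'}\Big(\bigsqcup_jB^4(b_j)\Big)\Big\}.
\end{split}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:toric}]
Clearly (b) implies (a), and (c) implies (b) by \cite[Thm.~1.2]{CG}. Assume (a). Given $0<\lambda<1$, choose a rational concave $\Omega$ and a rational convex $\Omega'$ with
\[
\lambda\Omega_1\subset\Omega\subset\Omega_1,\qquad\Omega_2\subset\Omega'\subset\lambda^{-1}\Omega_2 .
\]
Combining (a) with \eqref{eq:weights} gives, for each $\mu<1$, an embedding
\[
\Big(\bigsqcup_iB^4(\mu a_i)\sqcup\bigsqcup_jB^4(\mu b_j)\Big)\times N\emb\nt B^4(b)\times N .
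\]
By Theorem~\ref{thm:main} we may cancel $N$. Apply the monotonicity and disjoint union properties of ECH capacities \cite{Hut}, and let $\mu\to1$. This gives
\[
\cech_l\Big(\bigsqcup_iB^4(a_i)\Big)+\cech_{l'}\Big(\bigsqcup_jB^4(b_j)\Big)\le\cech_{l+l'}(B^4(b))
\]
for all $l,l'$. By \eqref{eq:ech} we get $\cech_l(X_\Omega)\le\cech_l(X_{\Omega'})$, so $\lambda^2\cech_l(X_{\Omega_1})\le\cech_l(X_{\Omega_2})$. Letting $\lambda\to1$ proves (c).
\end{proof}

\section{Packings by covering spaces}\label{sec:surfaces}

Let $N$ be a closed connected symplectic manifold, and let $\theta:N\to\R/\Z$ be a smooth map which is surjective on $\pi_1$. Then
\[
N^{(\kappa)}=\{(y,t)\in N\times\R/\kappa\Z\ :\ \theta(y)=t\bmod1\}
\]
is a connected $\kappa$-fold cover of $N$. We give it the pullback of $\omega_N$. Theorem~\ref{thm:sheets}(i) is sharp for these covers in every dimension.

\begin{proposition}\label{prop:covers}
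If $\bigsqcup_i\kappa_i\cdot B^4(R_i)\emb\nt B^4(R)$, then $\bigsqcup_iB^4(R_i)\times N^{(\kappa_i)}\emb\nt B^4(R)\times N$.
\end{proposition}

The proof is the usual suspension of a Hamiltonian isotopy, carried out along $\theta$. A closed one-form on a surface is used in a related way in \cite{OA}.

\begin{proof}
Put $V=\nt B^4(R)$, and let $\phi_{i,s}:B^4(R_i)\to V$, $s\in\Z/\kappa_i$, be the given packing. McDuff proved that the space of symplectic embeddings of a fixed disjoint union of closed balls into $V$ is path connected \cite[Cor.~1.5 and the paragraph following it]{Mc}. So the packing $(\phi_{i,s})$ is isotopic to the packing $(\phi_{i,s+1})$.

Balls are simply connected, so this isotopy extends to a compactly supported Hamiltonian isotopy $\psi_t$ of $V$ with $\psi_1\circ\phi_{i,s}=\phi_{i,s+1}$. Let $G_t$ be its Hamiltonian, with the convention $\omega_\std(X_t,\cdot)=dG_t$. We may assume that $G_t$ vanishes for $t$ near $0$ and $1$, and we extend it periodically to $t\in\R$. Then $\psi_{t+1}=\psi_t\circ\psi_1$.

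Define $\Phi_i:B^4(R_i)\times N^{(\kappa_i)}\to V\times N$ by
\[
\Phi_i(z,y,t)=\big(\psi_t(\phi_{i,0}(z)),\,y\big).
\]
Since $\psi_{t+s}\circ\phi_{i,0}=\psi_t\circ\phi_{i,s}$ for integers $s$, these maps are well defined, and they are smooth embeddings with disjoint images.

Put $G(v,y)=G_{\theta(y)}(v)$, and consider the closed forms
\[
\omega_\tau=\omega_\std+\omega_N+\tau\,d(G\,d\theta),\qquad\tau\in[0,1],
\]
on $V\times N$. The map $(v,t)\mapsto\psi_t(v)$ pulls back $\omega_\std$ to $\omega_\std+dt\wedge\psi_t^*dG_t$. The second summand cancels the pullback of $dG\wedge d\theta$, so $\Phi_i^*\omega_1$ is the product form.

We have $d(G\,d\theta)=d_VG\wedge d\theta$. This form has square zero and has degree one in the $V$ directions, whereas all powers of $\omega_0$ have even degree in those directions. So the top power of $\omega_\tau$ does not depend on $\tau$, and every $\omega_\tau$ is symplectic. As $G\,d\theta$ has compact support, Moser's method gives a symplectomorphism $(V\times N,\omega_1)\to(V\times N,\omega_0)$. Composing it with the $\Phi_i$ gives the required embedding.
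\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Suppose that the embedding exists. By Lemma~\ref{lem:degree}, $\kappa_i$ is an integer and $2-2g_i=\kappa_i(2-2g)$. The four-dimensional packing is provided by Theorem~\ref{thm:sheets}(i).

Conversely, assume the two conditions. If $g=0$, the first forces $\kappa_i=1$ and $g_i=0$, and we take a product embedding. If $g\ge1$, then $N=\Sigma_g(L)$ admits a map $\theta$ as above. The cover $N^{(\kappa_i)}$ has genus $\kappa_i(g-1)+1=g_i$ and area $L_i$, so it is symplectomorphic to $\Sigma_{g_i}(L_i)$. Now apply Proposition~\ref{prop:covers}.
\end{proof}

\section{The stabilized two ball theorem in all dimensions}\label{sec:two}

We return to arbitrary $n\ge2$ and to the system of Proposition~\ref{prop:system}. Write $\delta_{ij}$ for the Kronecker symbol.

\begin{proposition}\label{prop:two}
For all $i$ and $j$ we have $\inv{\zeta_j,h,h}_{A-E_i-E_j}=-\kappa_j(\kappa_i-\delta_{ij})$.
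\end{proposition}

\begin{proof}
Let $\beta\in\Lambda$ have degree one, and let $1\le s\le n-1$ and $1\le t\le n$. We use the equation
\[
F(\zeta_j,\zeta_j^s\,|\,h,h^t)=F(\zeta_j,h\,|\,\zeta_j^s,h^t)
\]
for the class $\beta$, with no further insertions. By Proposition~\ref{prop:initial}(a), one factor in each term has degree zero. By part (b), a factor of degree zero which contains a positive power of $h$ must have class $0$. Since $h\zeta_j=0$, the right side vanishes.

On the left side, the terms with $\beta_1=0$ or $\beta_2=0$ are given by products in $Q$. Any other term contains a factor $\inv{\zeta_j,\zeta_j^s,\zeta_j^c}_{bE_j}$ with $b\ge1$ and $c\le n-1$. By \ref{G2} this requires $1+s+c=n+b(n-1)$, so $b=1$ and $s=c=n-1$. The factor then equals $\kappa_j$ by Proposition~\ref{prop:initial}(c), and the basis element dual to $\zeta_j^{n-1}$ is $-\zeta_j/\kappa_j$. We obtain
\begin{equation}\label{eq:deg1}
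\inv{\zeta_j^{s+1},h,h^t}_\beta+\inv{\zeta_j,\zeta_j^s,h^{t+1}}_\beta=\delta_{s,n-1}\inv{\zeta_j,h,h^t}_{\beta-E_j}.
\end{equation}

We apply \eqref{eq:deg1} three times, using $\zeta_j^n=-\kappa_jp$, the divisor axiom, and $\zeta_j(A-E_i)=-\delta_{ij}$.

First take $\beta=A$, $s=n-1$ and $t=n$. By Proposition~\ref{prop:initial}(d) we get
\[
\inv{\zeta_j,p}_{A-E_j}=-\kappa_j,\qquad\text{and so}\qquad\inv{p}_{A-E_j}=\kappa_j .
\]
Next take $\beta=A-E_j$, $s\le n-2$ and $t=n-s$. This gives $\inv{\zeta_j^{s+1},h^{n-s}}_{A-E_j}=\inv{\zeta_j^s,h^{n-s+1}}_{A-E_j}$. Hence
\[
\inv{\zeta_j^{n-1},h^2}_{A-E_j}=\inv{\zeta_j,p}_{A-E_j}=-\kappa_j .
\]
Finally take $\beta=A-E_i$, $s=n-1$ and $t=1$. The left side of \eqref{eq:deg1} is then $-\kappa_j\kappa_i+\delta_{ij}\kappa_j$, and the right side is the bracket in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sheets}(ii)]
The integrality of the $\kappa_i$ and the volume inequality are in Lemma~\ref{lem:degree}. By Proposition~\ref{prop:two}, the class $A-E_i-E_j$ is effective if $i\ne j$, and also if $i=j$ and $\kappa_i\ge2$. In both cases \eqref{eq:area} gives $R_i+R_j<R$.
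\end{proof}

\end{document}
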